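# The Computational Cost of Contamination in Convex-Constrained Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We study regression over a convex class with sub-Gaussian increments when an adversary replaces $\lfloor\epsilon n\rfloor$ of $n$ observations and the estimator accesses the class through a convex optimization oracle. Suppose the metric entropy is of order $\eta^{-p}$, with $0<p\le2$. Under finite-variance noise the minimax squared error is $n^{-2/(2+p)}\vee\epsilon$, but the known optimal procedures are not computationally efficient. We show that, up to logarithmic factors, the best rate attainable with polynomially many oracle calls is

$$
n^{-\frac{2}{2+p}}\ \vee\ \epsilon\ \vee\ \big(\epsilon^{2+p}\,n^{p-2}\big)^{\frac1{4+p}},
$$

and we attain it in polynomial time. For every $p$, the last term dominates on a range of contamination levels, although the uncontaminated problem has no computational gap. The lower bound needs no hardness conjecture, holds for standard Gaussian design, and keeps its exponents for $\exp(n^{o(1)})$ calls.

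We also determine the rate attainable with polynomially many calls under every higher moment assumption. For sub-Gaussian noise it matches the minimax rate at all contamination levels if and only if $p\le1$. The lower bounds come from a Langevin dynamics driven by the corrupted observations themselves.

## 1 Introduction

### 1.1 Problem Formulation

Let $K$ be a compact convex subset of the unit ball of $\mathbb R^N$. The clean observations $(\tilde X_i,\tilde Y_i)_{i\le n}$ are independent copies of

$$
\tilde Y=\langle\beta^*,\tilde X\rangle+\xi,\qquad \beta^*\in K,\qquad \mathbb E[\xi\mid\tilde X]=0 .
$$

The design is isotropic and sub-Gaussian: for a fixed $L\ge1$,

$$
\mathbb E\tilde X\tilde X^\top=I,\qquad \|\langle\tilde X,u\rangle\|_{L_\nu}\le L\sqrt\nu\,|u|\quad\text{for all }u\in\mathbb R^N,\ \nu\ge1. \tag{1}
$$

The noise is indexed by $q\in[2,\infty]$. We assume $\mathbb E[|\xi|^q\mid\tilde X]\le1$ if $q<\infty$, and $\mathbb E[e^{\xi^2}\mid\tilde X]\le2$ if $q=\infty$. We write $\theta=q/(q-1)\in[1,2]$, with $\theta=1$ for $q=\infty$.

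A possibly randomized adversary knows the model and the clean sample. It replaces at most $\lfloor\epsilon n\rfloor$ pairs, where $\epsilon\in[0,1/2)$ is known, and we observe the result $(X_i,Y_i)_{i\le n}$. The loss $|\hat\beta-\beta^*|^2$ is the squared $L_2(\mathbb P_X)$ error of the regression function.

**Remark.** Up to scaling, this is the general form of a convex function class $\mathcal F$ of finite dimension satisfying the relative sub-Gaussian increment condition of Li and Neykov [12]. By convexity, every element of $\operatorname{span}(\mathcal F-\mathcal F)$ is a multiple of an increment. An orthonormal basis of this span therefore gives a feature vector satisfying (1). Our risk bounds depend on $N$ only through $\log N$.

Li and Neykov [12] characterize the finite-variance minimax risk by local entropy, using a tournament on a tree of packings. They ask whether optimization can replace the packing search without losing accuracy. To answer this question for general constraints, we allow an estimator to solve arbitrary convex programs over $K$ at unit cost.

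**Definition 1.1.** An *oracle* for $K$ receives a convex function $\Phi:\mathbb R^N\to\mathbb R$ and returns a minimizer of $\Phi$ over $K$. A *$Q$-query estimator* is a randomized procedure that sees the data and makes at most $Q$ adaptive oracle calls. Its remaining computation is unrestricted.

A single call performs linear optimization, projection, separation, or any convex penalized M-estimation over $K$.

For $0<p\le2$ and a fixed $A>0$, let $\mathfrak K_p$ consist of the sets $K$ whose Euclidean packing numbers satisfy

$$
\log\mathcal M(\eta,K)\le(A/\eta)^p\qquad\text{for all }\eta>0 .
$$

Define

$$
\mathcal R^Q_{n,\epsilon}(p,q)=\inf_{\hat\beta}\ \sup\ \mathbb E|\hat\beta-\beta^*|^2 .
$$

The infimum is over $Q$-query estimators. The supremum is over $K\in\mathfrak K_p$, its oracles, $\beta^*\in K$, the admissible designs and noise laws, and the adversary. The range $p\le2$ is the one in which least squares solves the clean Gaussian problem at the minimax rate, up to a logarithm at $p=2$ [1].

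### 1.2 Related Literature

**Local entropy and robust estimation.** Local entropy determines the minimax risk in the Gaussian sequence model with convex constraints [14], and governs robust mean estimation with star-shaped constraints [20]. For regression, the results of [12] give the rate $n^{-2/(2+p)}\vee\epsilon$ on $\mathfrak K_p$ when $q=2$. For Gaussian noise they give $n^{-2/(2+p)}\vee\epsilon^2$, up to logarithms. Trimmed estimators for general classes are studied in [17]. These procedures are not known to be efficient.

**Efficient estimation under convex constraints.** Efficient near-minimax estimators exist for multivariate convex regression [9] and for symmetric norm balls [16]. The closest work is Neykov [15]. It treats type-2 bodies, including robust mean estimation, provided that quadratic forms can be approximately maximized over the body. It also gives low-degree evidence that gauge access alone is insufficient in the uncontaminated model. Our lower bound is unconditional and concerns classes whose uncontaminated problem is easy. Our upper bound needs neither a type condition nor quadratic maximization.

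**Algorithmic robust statistics.** Spectral methods remove dimension-dependent contamination errors in unconstrained problems [6, 10, 18]. For sparse problems, statistical query bounds and average-case reductions indicate a larger sample complexity [7, 2]. Barriers for contaminated responses appear in [5]. These lower bounds concern particular models, and they either restrict the algorithm or assume a hardness conjecture.

**Origins of the techniques.** Hiding a random segment behind a Euclidean ball is a classical device in oracle complexity [3]. Here the estimator also holds data correlated with the segment, and the main task is to remove that correlation. The advantage of an adversary who sees the clean sample was exploited for mean testing in [4]. Our reweighting steps follow [6, 21]. The subspace step is related to the relaxation of Kolmogorov widths in [15], and its analysis adapts classical estimates for the approximation of Gaussian measures [19, 11].

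### 1.3 Our Contributions

The following statements hold up to logarithmic factors.

- **The efficient rate under finite-variance noise.** For polynomial query budgets,
$$
\mathcal R^Q_{n,\epsilon}(p,2)\asymp n^{-\frac2{2+p}}\vee\epsilon\vee\big(\epsilon^{2+p}n^{p-2}\big)^{\frac1{4+p}} .
$$
The upper bound is attained in polynomial time (Theorem 3.4). Thus no general efficient procedure attains the rate of [12], for any $p\in(0,2]$.

- **Higher moments and sub-Gaussian noise.** We determine $\mathcal R^Q_{n,\epsilon}(p,q)$ for every $q$ (Theorem 4.3). In particular,
$$
\mathcal R^Q_{n,\epsilon}(p,\infty)\asymp n^{-\frac2{2+p}}\vee\epsilon^2\vee\epsilon\,n^{-\frac{2-p}{2+p}},
$$
which has a transition at $p=1$. For $q>2$ our upper bound is polynomial in the number of queries, but we do not claim polynomial running time in general.

- **Bounds for individual constraints.** The estimator has a risk bound for every convex set (Theorem 3.3). The lower bound applies to every convex set that contains a suitable ball, once a single unknown direction is added (Theorem 2.2).

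### 1.4 Organization

Section 2 proves a general lower bound. Section 3 treats finite-variance noise, and Section 4 treats lighter tails. Sections 5 and 6 contain examples and discussion. Proofs are in Appendices A–C.

### 1.5 Notation and Definitions

We write $|\cdot|$ for the Euclidean norm, $B$ for its unit ball, and $\|\cdot\|$ for the operator norm. The number $y$ clipped to $[-\tau,\tau]$ is $[y]_\tau$. For a bounded set $S$ and $g\sim\mathcal N(0,I)$, let

$$
h_S(z)=\sup_{u\in S}\langle z,u\rangle,\qquad w(S)=\mathbb E\,h_S(g).
$$

Throughout, $T=K-K$ and $\Lambda=\log(enN)$. The constants $c,C$, and those implicit in $\lesssim$, depend only on $p,q,L,A$. Finally, set

$$
\chi=\big(\epsilon^{2+p}n^{p-2}\big)^{\frac1{p+2\theta}},\qquad \psi=n^{-\frac2{2+p}}\vee\epsilon^{2/\theta}\vee\chi. \tag{2}
$$

## 2 General Lower Bound

An oracle reveals a hidden direction as soon as a query is sufficiently correlated with it. Clean data supply such a query, namely $\sum_i\tilde Y_i\tilde X_i$. An adversary must therefore defeat every function of the data at once. The next lemma shows that few corruptions suffice.

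**Lemma 2.1 (Erasing the posterior direction).** Let $m\ge100$ and $D$ be integers, and let $\sigma\in(0,1]$ satisfy $\sqrt D\le m\sigma\le D$. Suppose

$$
j:=\big\lceil 8m^2\sigma^2(\log m)^2/D\big\rceil\le m .
$$

There are a random vector $v\in\mathbb R^D$, a random set $S\subset[m]$ of size $j$, random data $(x_i,y_i)_{i\le m}$, and an event $\mathcal E$ of probability at least $0.98$ with the following properties.

(a) The vector $v\sim\mathcal N(0,\sigma^2I/D)$ is independent of $S$. Given $(v,S)$, the variables $x_i\sim\mathcal N(0,I)$ and $y_i-\langle x_i,v\rangle\sim\mathcal N(0,1)$, for $i\notin S$, are all independent.

(b) If $t\ge1$ and $u$ is a unit vector computed from the data and independent randomness, then

$$
\mathbb P\Big(\mathcal E\cap\big\{|\langle u,v\rangle|>20t\sqrt D/m\big\}\Big)\le4e^{-t}.
$$

The construction runs backwards. We first generate the data from a decoy $v_0$. We then discard observations one at a time, and use each discarded observation as the noise in a Langevin step for the posterior given those that remain. Invariance of the posterior gives (a). Averaged over the choice of the discarded observation, this noise exactly cancels the likelihood gradient. Only the pull of the prior towards zero remains, which gives (b).

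**Theorem 2.2 (One hidden direction).** Let $q\in[2,\infty]$, $Q\ge1$ and $\ell=C\log(enQ)$, where $C$ is sufficiently large. Suppose $\epsilon n\ge C\ell^4$, $\epsilon^{1/\theta}\le\delta\le1$ and $0<\gamma\le1$. Put

$$
D=\lceil n\delta^{2\theta}/\epsilon\rceil,\qquad r=\gamma\delta/\sqrt{\epsilon n}.
$$

Let $K_0\subset B$ be a compact convex set containing the centered ball of radius $r$ in some $D$-dimensional subspace, and write $K_\beta=\operatorname{conv}(K_0\cup\{\pm\beta\})$.

For every $Q$-query estimator, there are a vector $\beta$ with $|\beta|\le\gamma\delta$, an oracle for $K_\beta$, an admissible noise law and an adversary such that

$$
\mathbb E|\hat\beta-\beta|^2\ge c\,\gamma^2\delta^2/\ell^4
$$

under standard Gaussian design with $\beta^*=\beta$. For $q=\infty$, the noise is Gaussian and independent of the design.

The estimator may know $K_0$. The result does not rely on tie-breaking, since the oracle's answer is unique for strictly convex queries. When $K_0$ is a ball, $K_\beta$ is within a factor $\sqrt2$ of an ellipsoid. The obstruction is therefore present even for type-2 bodies.

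## 3 Efficient Rate under Finite-Variance Noise

In this section $q=\theta=2$.

### 3.1 Lower Bound

We take $K_0$ in Theorem 2.2 to be a ball and choose the largest $\delta$ that the entropy condition permits. This gives $\delta^2=\chi$.

**Lemma 3.1.** If $N\ge n^2$, then for every $Q\ge1$,

$$
\mathcal R^Q_{n,\epsilon}(p,2)\gtrsim\frac{\psi}{\log^4(enQ)} .
$$

### 3.2 Upper Bound

Our estimator splits $\mathbb R^N$ into a low-dimensional subspace, where spectral reweighting is effective, and its complement, where $K$ has small Gaussian width. The split is found by convex optimization.

**Definition (Residual width).** For an integer $0\le D\le N$, let

$$
\Gamma_D=\min_{M\in\mathcal S_D}w\big((I-M)T\big),\qquad \mathcal S_D=\{M:0\preceq M\preceq I,\ \operatorname{tr}M\le D\}.
$$

The objective is convex in $M$. An unbiased subgradient is $-\frac12(xg^\top+gx^\top)$, where $x$ maximizes $\langle(I-M)g,\cdot\rangle$ over $T$. Computing it takes two linear queries.

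**Lemma 3.2.** If $K\in\mathfrak K_p$ and $D\ge1$, then $\Gamma_D\lesssim\Lambda^2D^{1/2-1/p}$.

**Algorithm 1.** The inputs are $\delta\in[1/n,1]$ and $D$. Put $k=\lfloor\epsilon n\rfloor$ and $\tau=C\sqrt\Lambda\,\delta^{1-\theta}$.

1. Starting at $M=0$, run $n^2N^2$ steps of projected stochastic subgradient descent for the program defining $\Gamma_D$. Let $P$ project onto the eigenvectors of the average iterate whose eigenvalues exceed $1/2$.
2. Set $Z_i=[Y_i]_\tau X_i$, $U_i=PZ_i$ and $V_i=Z_i-U_i$.
3. Let $\mathcal I$ contain the $n-k$ indices with the smallest values of $h_T(V_i)$.
4. Among weights $\omega\in[0,1]^n$ with $\sum_i(1-\omega_i)\le k$, minimize $\|\sum_i\omega_iU_iU_i^\top\|$ to additive accuracy one.
5. Return the Euclidean projection $\hat\beta$ onto $K$ of
$$
\hat z=\frac1n\sum_{i\in\mathcal I}V_i+\frac1n\sum_{i=1}^n\omega_iU_i .
$$

The algorithm makes at most $5n^2N^2$ queries, all linear except for the final projection. The remaining work consists of polynomially many eigendecompositions and one semidefinite program.

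**Theorem 3.3.** For every compact convex $K\subset B$, Algorithm 1 satisfies

$$
\mathbb E|\hat\beta-\beta^*|^2\lesssim\Lambda^3\left[\delta^2+\frac{w(T\cap\delta B)^2}{n\delta^2}+\epsilon\,\delta^{1-\theta}\Big(\Gamma_D+\frac1n\Big)+\delta^{2-2\theta}\Big(\epsilon^2+\frac{\epsilon D}n\Big)\right]. \tag{3}
$$

The third term is the cost of trimming, and it decreases with $D$. The fourth is the cost of reweighting, and it increases with $D$. They balance at the dimension used in Theorem 2.2.

**Theorem 3.4.** Let $0<p\le2$, $N\ge n^2$ and $Q\ge5n^2N^2$. Then

$$
\frac{\psi}{\log^4(enQ)}\lesssim\mathcal R^Q_{n,\epsilon}(p,2)\lesssim\Lambda^5\psi,\qquad \psi=n^{-\frac2{2+p}}\vee\epsilon\vee\big(\epsilon^{2+p}n^{p-2}\big)^{\frac1{4+p}} .
$$

The upper bound holds for every $N$ and is attained by Algorithm 1.

The last term exceeds the minimax rate exactly when

$$
n^{-\frac{4+2p+p^2}{(2+p)^2}}<\epsilon<n^{-1+\frac p2}.
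$$

This interval contains $n^{-2/(2+p)}$ for every $p$. If $\epsilon=n^{-a}$ lies inside it for a fixed $a$, attaining the minimax rate requires $\exp(n^{c'})$ queries for some $c'>0$. In contrast, when $\epsilon=0$, the choice $D=0$ attains it up to logarithms with one projection.

## 4 Rate under Higher Moments and Sub-Gaussian Noise

### 4.1 Lower Bound

Theorem 2.2 covers every noise family, and gives the following bound.

**Lemma 4.1.** If $q\in(2,\infty]$ and $N\ge n^2$, then $\mathcal R^Q_{n,\epsilon}(p,q)\gtrsim\psi/\log^4(enQ)$ for every $Q\ge1$.

### 4.2 Upper Bound

Spectral reweighting leaves a squared error of order $\epsilon$, which is too large when $q>2$. We instead minimize in Step 4 the resilience criterion [21]

$$
\max_{|S|\le k}\Big|\sum_{i\in S}\omega_iU_i\Big|. \tag{4}
$$

This needs no further queries, but it may take exponential time.

**Lemma 4.2.** With (4) in Step 4, inequality (3) holds for every $q\in[2,\infty]$.

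**Theorem 4.3.** Let $0<p\le2$, $2\le q\le\infty$, $N\ge n^2$ and $Q\ge5n^2N^2$. With $\psi$ as in (2),

$$
\frac{\psi}{\log^4(enQ)}\lesssim\mathcal R^Q_{n,\epsilon}(p,q)\lesssim\Lambda^5\psi .
$$

The ratio of $\chi$ to the other two terms in (2) is largest at $\epsilon=n^{-\theta/(2+p)}$. Substituting this value shows that $\chi$ dominates for some $\epsilon$ if and only if

$$
p^2>(2-\theta)(2-p).
$$

For finite variance this condition always holds. For sub-Gaussian noise it reads $p>1$.

**Corollary 4.4.** Let $q=\infty$. If $p\le1$, polynomially many queries attain the minimax rate up to logarithmic factors, for every $\epsilon$. If $p>1$, they fail to do so when

$$
\epsilon=n^{-a},\qquad \frac{2-p}{2+p}<a<\frac p{2+p},
$$

even for Gaussian design and independent Gaussian noise.

## 5 Examples

### 5.1 A Sobolev ellipsoid with one additional direction

For $s>1/2$, let $K_0=\{\beta:\sum_jj^{2s}\beta_j^2\le1\}$. This set has entropy exponent $p=1/s$, and it contains the ball of radius $D^{-s}$ in the first $D$ coordinates. Adding a direction $\beta\in B$ preserves the entropy exponent. The choice of parameters in Appendix B.1 therefore shows that Theorem 3.4 is sharp for the family $K_\beta$.

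For $s=1$, finite-variance noise and $\epsilon=n^{-2/3}$, the minimax risk on each $K_\beta$ is $O(n^{-2/3})$. The best rate with polynomially many queries is $n^{-3/5}$, up to logarithms.

### 5.2 Sets of given Gaussian width

Consider all convex $K\subset B$ with $w(K)\le W$, where $\epsilon^{1/\theta}\le W\le\sqrt n\wedge\epsilon^{-1}$. Take $D=0$ in Algorithm 1. Step 4 is then vacuous, so the running time is polynomial for every $q$. By (3), the risk is at most a logarithmic factor times

$$
\frac W{\sqrt n}\vee(\epsilon W)^{\frac2{1+\theta}}
$$

whenever $\epsilon n\ge1$.

The second term is necessary. Suppose $N\ge n^2$ and $\epsilon n\ge C\ell^4$. In Theorem 2.2 take $\delta^{1+\theta}=\epsilon W$, $\gamma=1/3$, and let $K_0$ be the ball itself. Then $\epsilon^{1/\theta}\le\delta\le W\wedge1$, and

$$
w(K_\beta)\le r\sqrt D+|\beta|\le W.
$$

The efficient contamination term is thus $(\epsilon W)^{2/3}$ for finite variance and $\epsilon W$ for Gaussian noise. The corresponding minimax terms are $\epsilon$ and $\epsilon^2$, up to logarithms.

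For example, let $W=\sqrt d$, the order of the width of a $d$-dimensional unit ball. With $\epsilon=d^{-1/2}$ and Gaussian noise, the minimax risk is of order at most $1/d$, up to logarithms, once $n\ge d^3$. Yet no polynomial sample size and query budget achieve risk below $1/\operatorname{polylog}(d)$ on all sets of this width.

## 6 Discussion

### 6.1 Summary

In the minimax rate, the complexity of the class and the contamination contribute separate terms. For estimators that access the class through convex optimization, they interact through the additional term $\chi$. We have determined this term up to logarithmic factors for every entropy exponent $p\le2$ and every moment order $q\ge2$. For finite variance, a polynomial-time estimator attains the resulting rate.

### 6.2 Future Research Directions

For $q>2$ and $p<2$, we do not know whether the rate in Theorem 4.3 can be attained in polynomial time. Our adversary corrupts covariates and depends on the clean sample, so the efficient rate under Huber contamination may be smaller.

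The lower bounds concern general-purpose procedures. They do not exclude faster algorithms for a particular, explicitly described set, and it would be interesting to obtain the same exponents for explicit sets from a standard hardness assumption. Extending the upper bounds to the wider Bernstein-type classes of [12] is also open.

## A Proofs for Section 2

### A.1 Proof of Lemma 2.1

**Construction.** Put $b=\sqrt{8\log m}$, $\eta=(mb)^{-2}$ and $\lambda=D/\sigma^2\le m^2$. Draw $v_0\sim\mathcal N(0,I/\lambda)$, and draw $m$ independent observations with $x_a\sim\mathcal N(0,I)$ and $y_a=\langle x_a,v_0\rangle+\mathcal N(0,1)$. These data will never be changed.

Independently, draw a uniformly random sequence $i_1,\dots,i_j$ of distinct indices and standard Gaussian vectors $\zeta_1,\dots,\zeta_j$. Let $G_l=[m]\setminus\{i_1,\dots,i_l\}$. At step $l$, write $i=i_l$ and

$$
\rho_a=y_a-\langle x_a,v_{l-1}\rangle,\qquad H=\lambda I+\sum_{a\in G_l}x_ax_a^\top,\qquad \kappa=\eta\,|G_l|\,[\rho_i]_b .
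$$

If $\eta\|H\|>1$, set $v_l=v_{l-1}$. Otherwise set

$$
v_l=v_{l-1}+\eta\Big(\sum_{a\in G_l}\rho_ax_a-\lambda v_{l-1}\Big)-\kappa x_i+\big((2\eta-\kappa^2)I-\eta^2H\big)^{1/2}\zeta_l . \tag{5}
$$

The square root exists because $\kappa^2\le\eta$ and $\eta^2H\preceq\eta I$. Take $v=v_j$ and $S=\{i_1,\dots,i_j\}$.

**Proof of (a).** Condition on the index sequence. We show by induction that $v_l$ and the observations in $G_l$ have the joint law of a draw from the prior and a clean sample generated from it. This holds for $l=0$.

Assume it holds for $l-1$. Then $x_i$ and $\rho_i$ are independent standard Gaussians, and they are independent of $v_{l-1}$ and the observations in $G_l$. Given these observations, $v_{l-1}\sim\mathcal N(\mu,H^{-1})$, where $\mu=H^{-1}\sum_{a\in G_l}y_ax_a$.

If $\eta\|H\|>1$, this conditional law is unchanged. Otherwise, the expression in the first large parentheses of (5) equals $H(\mu-v_{l-1})$. Given $v_{l-1}$, $\rho_i$ and the observations in $G_l$, the last two terms of (5) sum to a centered Gaussian vector with covariance $2\eta I-\eta^2H$. Hence, given the observations in $G_l$, the vector $v_l$ is Gaussian with mean $\mu$ and covariance

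$$
(I-\eta H)^2H^{-1}+2\eta I-\eta^2H=H^{-1}.
$$

This completes the induction and proves (a).

**The event $\mathcal E$.** Let $\mathbf x$ be the matrix with rows $x_a$. Let $\mathcal E_0$ be the event

$$
\|\mathbf x\|\le\sqrt m+\sqrt D+b,\qquad \max_a|x_a|\le\sqrt D+b,\qquad |v_0|\le10 .
$$

For $l\ge1$, let $\mathcal E_l$ be the event that $|\rho_a|\le b$ for all $a\in G_{l-1}$ at step $l$. These residuals are standard Gaussian by the induction above. By Gaussian concentration and Markov's inequality, $\mathcal E=\bigcap_{l=0}^j\mathcal E_l$ satisfies

$$
\mathbb P(\mathcal E^c)\le(m+1)m^{-4}+0.01+2m^{-2}\le0.02 .
$$

On $\mathcal E_0$ we have $\|\mathbf x\|^2\le6m+3D$, because $b^2\le m$. Since $D\le m^2$, it follows that $\|H\|\le5m^2\le1/\eta$, so (5) is used at every step.

**Proof of (b).** Now condition on all the data, on $u$, and on $v_0$. On $\mathcal E_0\cap\mathcal E_l$, equation (5) becomes

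$$
v_l=(1-\eta\lambda)v_{l-1}+\Delta_l+\Delta_l',\qquad \Delta_l=\eta\Big(\sum_{a\in G_{l-1}}\rho_ax_a-|G_{l-1}|\,\rho_{i_l}x_{i_l}\Big),
$$

where $\Delta_l'$ is the term containing $\zeta_l$. The event $\mathcal E_0\cap\mathcal E_l$ is determined before step $l$. Define $\Delta_l=\Delta_l'=0$ off this event.

Given the past, $i_l$ is uniform on $G_{l-1}$. Thus $\langle u,\Delta_l\rangle$ is a martingale difference. It satisfies

$$
|\langle u,\Delta_l\rangle|\le2\eta mb(\sqrt D+b)\le4\sqrt D/m,
$$

and its conditional variance is at most

$$
\eta^2mb^2\|\mathbf x\|^2\le\eta(6+3D/m).
$$

Given the past and $i_l$, the variable $\langle u,\Delta_l'\rangle$ is centered Gaussian with variance at most $2\eta$.

Put $c_l=(1-\eta\lambda)^{j-l}\in[0,1]$. Then $\sum_{l\ge1}c_l^2\le1/(\eta\lambda)$, and $c_0\le1/m$ by the choice of $j$. On $\mathcal E$,

$$
v=c_0v_0+\sum_{l\ge1}c_l\Delta_l+\sum_{l\ge1}c_l\Delta_l'.
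$$

The assumptions $\sigma\le1$ and $\sigma\le D/m$ give $1/\lambda\le D/m^2$ and $D/(m\lambda)\le D/m^2$. In direction $u$, the first sum therefore has predictable variance at most $9D/m^2$. The second is sub-Gaussian with variance proxy $2D/m^2$.

By Freedman's inequality [8] and the sub-Gaussian tail bound, outside probability $4e^{-t}$ these two sums are at most $7t\sqrt D/m$ and $2\sqrt{tD}/m$ in absolute value. Finally, $|c_0v_0|\le10/m$ on $\mathcal E$. Adding the three bounds proves (b). ∎

### A.2 Proof of Theorem 2.2

By rotation invariance, assume that the subspace is $\mathbb R^D\times\{0\}$. Write $u'$ for the first $D$ coordinates of a vector $u$.

**The regression model.** Set

$$
(\alpha,\sigma)=\begin{cases}(\delta^\theta,\,1/\ell),&q<\infty,\\ (1,\,\delta/\ell),&q=\infty,\end{cases}\qquad a=\frac{\gamma\delta}{60\,\sigma\ell^2}.
$$

In both cases $\alpha\sigma=\delta^\theta/\ell$ and $\alpha\ge\epsilon$. Draw $v\sim\mathcal N(0,\sigma^2I_D/D)$ and put $\beta=av$. Let $P_v$ be the law of $(X,Y)$, where

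$$
Y=(a/\alpha)\,J\,(\langle X,v\rangle+G),
$$

and $X\sim\mathcal N(0,I_N)$, $J\sim\operatorname{Bernoulli}(\alpha)$ and $G\sim\mathcal N(0,1)$ are independent. Then $\mathbb E[Y\mid X]=\langle\beta,X\rangle$.

For $q=\infty$, the noise is $\mathcal N(0,a^2)$ with $a\le1/60$, which is admissible. For $q<\infty$, the identity $\theta+q(1-\theta)=0$ shows that, whenever $|\langle X,v\rangle|\le1$,

$$
\mathbb E[|\xi|^q\mid X]\le2^q\,\mathbb E[|Y|^q\mid X]\le(30\ell)^{-q}\,\mathbb E(1+|G|)^q\le1 .
$$

For $q<\infty$, we obtain an admissible law $P_v'$ by setting $\xi=0$ when $|\langle X,v\rangle|>1$. If $|v|\le2\sigma$, the two samples can be coupled to agree outside probability $2ne^{-\ell^2/8}\le0.01$. We analyze $P_v$ and include this probability at the end.

**The adversary.** Draw $J_1,\dots,J_n$ and let $m=\sum_iJ_i$. With probability at least $0.99$, we have $\alpha n/2\le m\le2\alpha n$. In that case

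$$
\frac{n\delta^\theta}{2\ell}\le m\sigma\le\frac{2n\delta^\theta}\ell,\qquad \epsilon n\le\frac{n\delta^{2\theta}}\epsilon\le D\le\frac{2n\delta^{2\theta}}\epsilon .
$$

Since $\epsilon n\ge C\ell^4$ and $\delta^\theta\ge\epsilon$, these inequalities give $m\ge100$ and $\sqrt D\le m\sigma\le D$. They also give

$$
j\le1+32\,\epsilon n(\log n)^2/\ell^2\le\epsilon n/2\le m .
$$

Lemma 2.1 therefore applies. Use it to generate $v$ jointly with the observations at the indices where $J_i=1$, multiplying the responses by $a/\alpha$. All other responses are zero, and all remaining covariate coordinates are independent Gaussians. This defines the observed sample.

Define the clean sample by replacing the observations in $S$ with fresh draws from $P_v$ conditioned on $J=1$. If $m$ is outside the stated range, draw $v$ and a clean sample directly, and corrupt nothing.

By Lemma 2.1(a), the clean sample has law $P_v^{\otimes n}$ given $v$. The conditional law of the observed sample, given $v$ and the clean sample, is a randomized adversary that changes at most $\lfloor\epsilon n\rfloor$ observations. Extend it by the identity on any exceptional null set, and use the same adversary under $P_v'$.

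For any $u$ computed from the observed sample and independent randomness, Lemma 2.1(b) with $t=\ell$ gives

$$
|\langle u,\beta\rangle|\le\frac{20a\ell\sqrt D}{m}\,|u'|\le\frac{60a\sigma\ell^2}{\sqrt{\epsilon n}}\,|u'|=r|u'| \tag{6}
$$

on $\mathcal E$, outside probability $4e^{-\ell}$.

**The oracle.** For a query $\Phi$, let $x_\Phi$ be its minimizer of least norm over $K_0$. Define the oracle for $K_\beta$ to return $x_\Phi$ whenever this point is also a minimizer over $K_\beta$, and the minimizer of least norm over $K_\beta$ otherwise.

By the optimality condition on $K_0$, there is a vector $u$ with $-u\in\partial\Phi(x_\Phi)$ and

$$
\langle u,x_\Phi\rangle=h_{K_0}(u)\ge r|u'|.
$$

If $u$ satisfies (6), then $\langle u,x\rangle\le\langle u,x_\Phi\rangle$ for all $x\in K_\beta$. The subgradient inequality shows that $x_\Phi$ then minimizes $\Phi$ over $K_\beta$.

**Conclusion.** Run the estimator on the observed sample with the answers $x_\Phi$. This produces vectors $u_1,\dots,u_Q$ as above and an output $\hat\beta_0$. All of them depend only on the observed sample and the estimator's random seed.

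On $\mathcal E$, inequality (6) holds for these $Q+1$ vectors outside probability $4(Q+1)e^{-\ell}\le0.01$. In that case, induction over the queries shows that the run with the oracle for $K_\beta$ is identical, so $\hat\beta=\hat\beta_0$. Inequality (6) for $\hat\beta_0$ then gives

$$
|\hat\beta-\beta|^2\ge|\beta|^2-2r|\hat\beta_0|+|\hat\beta_0|^2\ge|\beta|^2-r^2 .
$$

Since $D\ge\epsilon n$ is large, $\sigma/2\le|v|\le2\sigma$ with probability at least $0.99$. On this event,

$$
2r\le\frac{\gamma\delta}{120\ell^2}\le|\beta|\le\gamma\delta .
$$

Summing the exceptional probabilities, with probability at least $0.9$ we have both $|\beta|\le\gamma\delta$ and $|\hat\beta-\beta|^2\ge c\gamma^2\delta^2/\ell^4$. Averaging over $v$ yields a value of $\beta$ with the required risk. ∎

## B Proofs for Section 3

We keep $q$ general wherever possible, so that the arguments also apply to Section 4.

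### B.1 Proof of Lemma 3.1

A $D$-dimensional ball of radius $r$ has logarithmic covering number zero at radii $\eta\ge r$. At smaller radii it is at most $D\log(3r/\eta)\lesssim D(r/\eta)^p$. Apply this to a ball and to a segment, whose Minkowski sum contains their convex hull. For a sufficiently small constant $\gamma$, we obtain

$$
\operatorname{conv}(rB^D\cup\{\pm\beta\})\in\mathfrak K_p\qquad\text{if }r\le\gamma(2/D)^{1/p},\ |\beta|\le\gamma, \tag{7}
$$

where $B^D$ is the unit ball in the first $D$ coordinates. We use standard Gaussian design for all three terms.

**The term $n^{-2/(2+p)}$.** Take $D=\lceil n^{p/(2+p)}\rceil$, $K=\gamma D^{-1/p}B^D$, and Gaussian noise of a fixed admissible variance. The set $K$ contains the cube $\{\pm\gamma D^{-1/p-1/2}\}^D$. Adjacent vertices have Kullback–Leibler divergence $O(n\gamma^2D^{-1-2/p})=O(\gamma^2)$. Assouad's lemma [23, Theorem 2.12] gives risk $\gtrsim D^{-2/p}\gtrsim n^{-2/(2+p)}$ for every estimator.

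**The term $\epsilon^{2/\theta}$.** We adapt the two-point argument of [12]. Assume $\gamma\le1/40$, let $K$ be a segment in the first coordinate, and let $\beta^*$ be either endpoint, with $|\beta^*|=\gamma\epsilon^{1/\theta}$.

Put $f=\langle\beta^*,X\rangle$ and $\pi=1\wedge4|f|^\theta$. Given $X$, let $Y=f/\pi$ with probability $\pi$, and $Y=0$ otherwise. The noise vanishes when $\pi\in\{0,1\}$. Otherwise, $\mathbb E[|\xi|^q\mid X]\le2^q4^{1-q}\le1$ for finite $q$, and $|\xi|\le1/4$ for $q=\infty$.

Since $\mathbb E\pi\le\epsilon/10$, Markov's inequality shows that the adversary can set all responses to zero with probability at least $0.9$. The law of $\pi$ given $X$ is the same for both endpoints, so their observed samples can be coupled to agree on this event. The risk is therefore $\gtrsim\epsilon^{2/\theta}$.

**The term $\chi$.** If $\chi<\epsilon^{2/\theta}$, there is nothing to prove. If $\epsilon n<C\ell^4$, then

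$$
\chi=\big((\epsilon n)^{2+p}n^{-4}\big)^{1/(p+2\theta)}\lesssim\ell^4n^{-2/(2+p)},
$$

and the first term suffices.

Otherwise, apply Theorem 2.2 with $\delta^2=\chi$ and $K_0=rB^D$. We have $D\le n^2\le N$ and

$$
D(r/\gamma)^p\le2\,\delta^{p+2\theta}\epsilon^{-1-p/2}n^{1-p/2}=2 .
$$

By (7), all the sets $K_\beta$ belong to $\mathfrak K_p$. The risk is thus $\gtrsim\chi/\ell^4$. ∎

### B.2 Proof of Lemma 3.2

Let $\mathcal A$ be the convex set of matrices $\mathbb E[x(g)g^\top]$, where $x$ ranges over measurable maps into $T$. Then

$$
w((I-M)T)=\sup_{\mathbf A\in\mathcal A}\operatorname{tr}((I-M)\mathbf A).
$$

Apply the minimax theorem, and take $M$ to project onto the top $D$ left singular vectors of $\mathbf A$. Writing $s_k$ for the singular values in decreasing order, we get

$$
\Gamma_D\le\sup_{\mathbf A\in\mathcal A}\ \sum_{D<k\le N}s_k(\mathbf A). \tag{8}
$$

We use Pisier's inequality [19, Theorem 2.5], combined with John's theorem. If $E$ is a normed space of dimension at most $N$ and $\mathbf A=\mathbb E[x(g)g^\top]$ for an $E$-valued map $x$, then

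$$
\big(\mathbb E\|\mathbf Ag\|_E^2\big)^{1/2}\le C\log(1+N)\,\big(\mathbb E\|x(g)\|_E^2\big)^{1/2}.
$$

Apply it to $\operatorname{span}T$ with unit ball $T$. This gives $\mathbb P(\mathbf Ag\in C\Lambda T)\ge3/4$ for every $\mathbf A\in\mathcal A$.

The entropy condition covers $T$ by $e^{2k}$ balls of radius $2Ak^{-1/p}$. Hence some ball of radius $R=C\Lambda k^{-1/p}$ contains $\mathbf Ag$ with probability at least $\frac34e^{-2k}$.

Suppose $s_k>0$. The projection of $\mathbf Ag$ onto the top $k$ left singular vectors has density at most $(2\pi s_k^2)^{-k/2}$. A $k$-dimensional ball of radius $R$ has volume at most $(2\pi eR^2/k)^{k/2}$. Therefore

$$
\tfrac34e^{-2k}\le\big(eR^2/(ks_k^2)\big)^{k/2},
$$

which gives $s_k\lesssim\Lambda k^{-1/2-1/p}$. Summing in (8) proves the lemma. The second factor $\Lambda$ is needed only for $p=2$. ∎

### B.3 Proof of Theorem 3.3

We use two facts about a random vector $X$ satisfying the moment bound in (1). First, Talagrand's comparison theorem [24, Theorems 8.5.5 and 8.6.1] gives, for bounded symmetric $S$ and $\nu\ge1$,

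$$
\|h_S(X)\|_{L_\nu}\le CL\sqrt\nu\,w(S). \tag{9}
$$

Second, conditionally on an event of probability $\pi>0$, the moment bound holds with $L$ replaced by

$$
eL\sqrt{\log(e/\pi)}. \tag{10}
$$

Indeed, the conditional $L_\nu$ norm is at most $\pi^{-1/\nu'}$ times the unconditional $L_{\nu'}$ norm, and we may take $\nu'=\nu+\log(1/\pi)$.

**The subspace.** The stochastic subgradients have mean squared Frobenius norm at most $4N$, and $\|M\|_F\le\sqrt N$ on $\mathcal S_D$. The standard bound for averaged stochastic subgradient descent [13] gives

$$
\mathbb E\,w((I-\bar M)T)\le\Gamma_D+C/n
$$

for the average iterate $\bar M$. We have $\operatorname{rank}P\le2D$ and $|(I-P)u|\le2|(I-\bar M)u|$ for all $u$. By the Sudakov–Fernique inequality, $W:=w((I-P)T)$ satisfies $\mathbb EW\lesssim\Gamma_D+1/n$. The matrix $P$ is independent of the clean sample, and we condition on it below.

**Decomposition.** Tildes denote quantities computed from the clean sample, and $O$ is the set of replaced indices. Write $\hat z-\beta^*=e_1+e_2+e_3+e_4$, where

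$$
e_1=\mathbb E\tilde Z-\beta^*,\qquad e_2=\frac1n\sum_i\tilde Z_i-\mathbb E\tilde Z,
$$

$$
e_3=\frac1n\Big(\sum_{i\in\mathcal I}V_i-\sum_i\tilde V_i\Big),\qquad e_4=\frac1n\sum_i(\omega_iU_i-\tilde U_i).
$$

Put $\Delta=\hat\beta-\beta^*\in T$ and $\Omega=h_{T\cap\delta B}(e_2)$. The projection inequality and the convexity of $T$ give

$$
|\Delta|^2\le\langle\hat z-\beta^*,\Delta\rangle\le\Omega+h_T(e_3)+|\Delta|\big(\Omega/\delta+|e_1|+|e_4|\big).
$$

It follows that

$$
|\Delta|^2\lesssim\delta^2+|e_1|^2+\Omega^2/\delta^2+h_T(e_3)+|e_4|^2. \tag{11}
$$

**Clipping.** Isotropy gives $\beta^*=\mathbb E[\tilde Y\tilde X]$. For finite $q$, we have $\|\tilde Y\|_{L_q}\lesssim1$, so $\mathbb P(|\tilde Y|>\tau)\lesssim\tau^{-q}$. Hölder's inequality and (10) yield

$$
|e_1|\le\|\tilde Y\|_{L_q}\sup_{|u|=1}\big\|\mathbf 1_{\{|\tilde Y|>\tau\}}\langle\tilde X,u\rangle\big\|_{L_\theta}\lesssim\tau^{1-q}\sqrt{\log(e\tau)}\lesssim\sqrt\Lambda\,\delta .
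$$

For $q=\infty$, the response is sub-Gaussian, so $\mathbb P(|\tilde Y|>\tau)\lesssim n^{-4}$. Hölder's inequality then gives $|e_1|\lesssim1/n\le\delta$.

**Sampling.** Partition the clipped responses into the levels

$$
F_0=\{|[\tilde Y]_\tau|\le1\},\qquad F_l=\{2^{l-1}<|[\tilde Y]_\tau|\le2^l\}\quad(l\ge1).
$$

Only $O(\Lambda)$ levels are nonempty. Since $\mathbb E\tilde Y^2\le2$, their probabilities satisfy $\pi_l\lesssim4^{-l}$.

Let $I_l$ be the set of indices at level $l$, and let $\varepsilon_i$ be independent signs. Symmetrization and the contraction principle give

$$
\|\Omega\|_{L_2}\le\frac2n\sum_l2^l\,\Big\|h_{T\cap\delta B}\Big(\sum_{i\in I_l}\varepsilon_i\tilde X_i\Big)\Big\|_{L_2}.
$$

Given $I_l$, the summands are independent and symmetric. By (10), their sum is sub-Gaussian with constant $O\big(\sqrt{|I_l|\log(e/\pi_l)}\big)$. Hence (9) gives

$$
\|\Omega\|_{L_2}\lesssim\frac{w(T\cap\delta B)}{\sqrt n}\sum_l2^l\sqrt{\pi_l\log(e/\pi_l)}\lesssim\Lambda^{3/2}\,\frac{w(T\cap\delta B)}{\sqrt n}.
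$$

**Trimming.** Let $h_*=\max_ih_T(\tilde V_i)$. At least $n-k$ observed vectors satisfy $h_T(V_i)\le h_*$, so all the retained ones do. After cancellation, $ne_3$ contains at most $k$ retained corrupted vectors and at most $2k$ clean vectors. Since $h_T$ is a seminorm, $h_T(e_3)\le3\epsilon h_*$. Inequality (9) with $\nu=\Lambda$ gives

$$
\mathbb E\,h_T(e_3)\lesssim\epsilon\tau\sqrt\Lambda\,W\lesssim\Lambda\,\epsilon\,\delta^{1-\theta}W .
$$

**Reweighting.** This is the only step that uses $q=2$. Write

$$
ne_4=\sum_{i\in O}\omega_iU_i-\sum_ic_i\tilde U_i, \tag{12}
$$

where $c_i=1$ on $O$ and $c_i=1-\omega_i$ off $O$. Then $c_i\in[0,1]$ and $\sum_ic_i\le2k$.

Put $\kappa=\|n^{-1}\sum_i\tilde U_i\tilde U_i^\top\|$. The indicator of $O^c$ is feasible in Step 4, so $\|n^{-1}\sum_i\omega_iU_iU_i^\top\|\le\kappa+1/n$. Applying Cauchy–Schwarz to the two sums in (12) gives $|e_4|^2\le9\epsilon(\kappa+1/n)$.

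For independent positive semidefinite $N\times N$ matrices $M_i$, Tropp [22, Theorem 5.1] shows that

$$
\mathbb E\Big\|\sum_iM_i\Big\|\lesssim\Big\|\sum_i\mathbb EM_i\Big\|+\log(eN)\,\mathbb E\max_i\|M_i\| .
$$

By (10), $\|\mathbb E\tilde U\tilde U^\top\|\lesssim\sum_l4^l\pi_l\log(e/\pi_l)\lesssim\Lambda^2$. By (1) and $\operatorname{rank}P\le2D$, we have $\mathbb E\max_i|\tilde U_i|^2\lesssim\tau^2D\Lambda$. Therefore

$$
\mathbb E|e_4|^2\lesssim\Lambda^2\epsilon+\Lambda^3\delta^{-2}\,\epsilon D/n .
$$

Finally, use $\epsilon\le\delta^2+\epsilon^2/\delta^2$, substitute the four estimates into (11), and average over $P$. This proves (3). ∎

### B.4 Proof of Theorem 3.4

The lower bound is Lemma 3.1. For the upper bound, take $\delta^2=\psi$ and $D=N\wedge\lceil n\delta^{2\theta}/\epsilon\rceil$, with $D=0$ if $\epsilon=0$. Note that $\epsilon\le\delta^\theta$ and $1/n\le\delta^2\le\delta^\theta$.

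Dudley's integral, truncated at $\delta/\sqrt N$, gives $w(T\cap\delta B)\lesssim\Lambda\delta^{1-p/2}$. Since $\delta^{2+p}\ge1/n$, the second term in (3) is $O(\Lambda^2\delta^2)$.

The fourth term is $O(\delta^2)$, because $\epsilon^2\le\delta^{2\theta}$ and $\epsilon D/n\le\delta^{2\theta}+\epsilon/n\le2\delta^{2\theta}$.

In the third term, $\epsilon\delta^{1-\theta}/n\le\delta^2$. The contribution of $\Gamma_D$ vanishes if $D=N$ or $\epsilon=0$. Otherwise, Lemma 3.2 gives

$$
\epsilon\delta^{1-\theta}\Gamma_D\lesssim\Lambda^2\epsilon\delta^{1-\theta}\Big(\frac{n\delta^{2\theta}}\epsilon\Big)^{\frac12-\frac1p}=\Lambda^2\delta^2\Big(\frac\chi{\delta^2}\Big)^{\frac{p+2\theta}{2p}}\le\Lambda^2\delta^2 .
$$

The risk is therefore $O(\Lambda^5\psi)$. ∎

## C Proofs for Section 4

### C.1 Proof of Lemma 4.1

Appendix B.1 proves the bound for every $q\in[2,\infty]$. ∎

### C.2 Proof of Lemma 4.2

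Only the estimate of $e_4$ in Appendix B.3 must be replaced. Assume $k\ge1$, since otherwise $e_4=0$. Put

$$
\Sigma=\max_{|S|\le k}\Big|\sum_{i\in S}\tilde U_i\Big| .
$$

The indicator of $O^c$ is feasible for (4), with value at most $\Sigma$. Thus the first sum in (12) has norm at most $\Sigma+1$. The vector $(c_i/2)_i$ is a convex combination of indicators of sets of size at most $k$, so the second sum has norm at most $2\Sigma$.

Fix a set $S$ of size $k$ and a unit vector $u$. By (1) and independence,

$$
\sum_{i\in S}|\langle\tilde X_i,u\rangle|\le k+C\sqrt{kt}
$$

outside probability $e^{-t}$. Take a union bound over at most $n^k$ sets, and over a $1/2$-net of the unit sphere of the range of $P$, which has at most $5^{2D}$ points. Since the clipped responses are bounded by $\tau$, integrating the tail gives

$$
\mathbb E\Sigma^2\lesssim\tau^2(kD+k^2\Lambda).
$$

Consequently,

$$
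\mathbb E|e_4|^2\lesssim\Lambda^2\delta^{2-2\theta}(\epsilon^2+\epsilon D/n),
$$

and (11) yields (3). ∎

### C.3 Proofs of Theorem 4.3 and Corollary 4.4

The lower bound in Theorem 4.3 follows from Lemmas 3.1 and 4.1. The upper bound follows from Lemma 4.2 and the calculation in Appendix B.4, which holds for every $\theta\in[1,2]$.

For the corollary, $\theta=1$ and $\chi=\epsilon n^{-(2-p)/(2+p)}$. If $p\le1$, then

$$
\chi\le\epsilon n^{-1/(2+p)}\le\epsilon^2\vee n^{-2/(2+p)},
$$

and Appendix B.1 shows that the right side is a lower bound for all estimators.

If $p>1$ and $\epsilon$ is in the stated range, then $\chi$ exceeds $\epsilon^2\vee n^{-2/(2+p)}$ by a power of $n$. The lower bound $\chi/\ell^4$ uses Gaussian design and independent Gaussian noise. For that model, the estimator of [12] attains $\epsilon^2\vee n^{-2/(2+p)}$ up to logarithmic factors. ∎
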